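\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\term}[1]{\textbf{#1}}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\{+,-,0\}}
\DeclareMathOperator{\inn}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Representation of complexes of oriented matroids]{A topological representation theorem\\ for complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the topological representation theorem from oriented matroids to all complexes of oriented matroids. A complex of rank $r$ is represented by pseudohyperplanes in a $d$--ball if and only if its cell complex embeds in $\R^d$. A representation exists for $d\ge 2r$ and is unique for $d\ge 2r+1$, and both bounds are sharp in every positive rank. We also disprove the conjecture of Bandelt, Chepoi and Knauer that every complex of oriented matroids is a fiber of an oriented matroid.
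\end{abstract}

\maketitle

\section{Introduction}

An arrangement of linear hyperplanes assigns a sign vector to each point of space, and the covector axioms for oriented matroids record the basic properties of these sign vectors. By the topological representation theorem of Folkman and Lawrence~\cite{FL}, the axioms forget only that the hyperplanes are straight: every oriented matroid comes from an arrangement of pseudospheres. Edmonds and Mandel~\cite{mandel} showed that the arrangement can be taken piecewise linear. Bokowski, King, Mock and Streinu~\cite{BKMS} gave a direct proof of existence and uniqueness, and showed that arrangements of wild spheres still define oriented matroids; see also~\cite{hoch}.

If the hyperplanes are affine and are observed only inside an open convex set, the sign vectors satisfy weaker axioms. These define the \emph{complexes of oriented matroids} (COMs) of Bandelt, Chepoi and Knauer~\cite{BCK}. COMs include oriented matroids, affine oriented matroids, the lopsided sets of Lawrence~\cite{lawrence} and finite CAT(0) cube complexes. It was conjectured in \cite[Conjecture~1]{BCK} that every COM is a fiber of an oriented matroid. This would represent every COM as a convex part of a pseudosphere arrangement.

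Representations are known for some subclasses. Affine oriented matroids inherit one from oriented matroids, and Delucchi and Knauer~\cite{DK} treat their finitary version. Rubinstein and Rubinstein~\cite{RR} represent maximum classes on $n$ elements, which are special lopsided sets, by piecewise linear hyperplanes in the $n$--ball. Forge and Zaslavsky~\cite{FZ} count the regions of arrangements of topological hyperplanes. For general COMs there is a characterization by tope graphs~\cite{KM}, but to our knowledge no topological representation theorem.

In this article we prove such a theorem. COMs are exactly the sets of sign vectors of arrangements of pseudohyperplanes in a ball. A COM $\L$ of rank $r$ can be represented in dimension $d$ if and only if its cell complex $K(\L)$ embeds in $\R^d$. This is always so for $d\ge 2r$, and the representation is unique for $d\ge 2r+1$. Neither bound can be lowered. For an oriented matroid, $K(\L)$ is an $r$--ball, and the case $d=r$ is the classical theorem in its piecewise linear form. We also show that the fiber conjecture is false, already in rank $2$ and on six elements. So the theorem cannot be obtained by restricting pseudosphere arrangements.

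The idea of the proof is as follows. The cells of an arrangement are dual to the cells of $K(\L)$, so we have to thicken each dual cone of $K(\L)$ to a ball of the right dimension. We do this one cone at a time, inside a manifold containing $K(\L)$. Each new ball is found in a generic slice of the manifold, and the embedding is then changed so that the generic slice becomes the central one. For uniqueness, we run the same construction on $K(\L)\times[0,1]$ and straighten the resulting cylinder.

The paper is organised as follows. Section~\ref{sec:com} recalls COMs. Section~\ref{sec:arr} introduces arrangements of pseudohyperplanes and describes them by their cells. In Section~\ref{sec:wild} we read off a COM from an arrangement, which may be wild. The representation theorem is stated in Section~\ref{sec:statement} and proved in Sections~\ref{sec:ex} and~\ref{sec:uni}. Section~\ref{sec:sharp} shows that it is sharp, and Section~\ref{sec:fiber} contains the counterexample to the fiber conjecture.

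Several ingredients are due to others. We use the sphericity theorem for oriented matroids, so we do not give a new proof of the classical case. The gluing argument for Theorem~\ref{thm:cells} follows Edmonds and Mandel. Slicing at generic points is the standard form of piecewise linear transversality, cf.~\cite{cohen}. The existence proof is a cellular relative of a theorem of Adiprasito and Pat\'akov\'a~\cite{AP}, by which a simplicial complex that embeds in a manifold is a subcomplex of some triangulation of it. The straightening rests on Lickorish's unknotting of cones~\cite{lick}.

\section{Complexes of oriented matroids}
\label{sec:com}

Let $E$ be a finite set. We order $\sgn^E$ componentwise, with $0<+$ and $0<-$. The zero set of a sign vector $X$ is denoted by $X^0$. The \term{composition} $X\circ Y$ agrees with $Y$ on $X^0$ and with $X$ elsewhere. An element $e$ \term{separates} $X$ and $Y$ if $X_e=-Y_e\ne0$.

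\begin{definition}[\cite{BCK}]
A non-empty set $\L\subset\sgn^E$ is a \term{COM} if the following holds for all $X,Y\in\L$.
\begin{itemize}
\item[(FS)] $X\circ(-Y)\in\L$.
\item[(SE)] If $e$ separates $X$ and $Y$, there is $Z\in\L$ with $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f$ that do not separate $X$ and $Y$.
\end{itemize}
\end{definition}

The elements of $\L$ are its \term{covectors}, and the maximal ones are its \term{topes}. By (FS), a COM is closed under composition. It is an oriented matroid if and only if it contains $0$. The product of two COMs is a COM.

For $X\in\L$, restriction to $X^0$ identifies $\L_{\ge X}$ with $\L|_{X^0}$, and this is an oriented matroid \cite[Lemma~4]{BCK}. Let $\rho(X)$ be its rank, which depends only on $X^0$. The \term{rank} of $\L$ is the maximum of $\rho$.

Let $K=K(\L)$ be the order complex of $\L$. We write $Z_V$ and $D_U$ for the order complexes of $\L_{\ge V}$ and $\L_{\le U}$. The symbols $[V,U]$, $(V,U]$, $[V,U)$ and $(V,U)$ denote the order complexes of the intervals. We need two facts on oriented matroids \cite[Sections 4.1 and~4.3]{BLSWZ}.
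\begin{itemize}
\item[(O1)] The zero sets of the covectors in $\L_{\ge X}$ are the flats of a matroid on $X^0$, with rank function $\rho$.
\item[(O2)] The order complex of $\L_{>V}$ is a piecewise linear sphere of dimension $\rho(V)-1$. For $V<U$, the complex $(V,U)$ is a piecewise linear sphere of dimension $\rho(V)-\rho(U)-2$.
\end{itemize}
Thus $Z_V$ is a ball of dimension $\rho(V)$, bounded by the balls $Z_U$ with $U>V$. These balls are the cells of the \term{cell complex} $K$, and the $D_U$ are its \term{dual cones}. For $V<U$, the complex $[V,U]$ is a ball of dimension $\rho(V)-\rho(U)$ with boundary $[V,U)\cup(V,U]$.

For $A\subset E$ and $\alpha\in\sgn^A$, let $\L_\alpha=\{X\in\L\;|\;X|_A=\alpha\}$. If it is non-empty, we call it, or its restriction to $E\setminus A$, a \term{fiber} of $\L$. It is closed under composition, so its maximal elements have the same zero set. Let $\rho_\alpha$ be their common value of $\rho$. Given $e\notin A$ and a sign $c$, we write $\alpha c$ for the extension of $\alpha$ with value $c$ at $e$.

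\begin{lemma}\label{lem:fiber}
Let $\L_\alpha\neq\emptyset$ and $e\notin A$. Either $X_e$ is constant on $\L_\alpha$, or it takes all three values. In the second case, $\rho_{\alpha+}=\rho_{\alpha-}=\rho_\alpha$ and $\rho_{\alpha0}=\rho_\alpha+1$.
\end{lemma}

\begin{proof}
The alternative follows from (FS) and (SE). In the second case, maximal elements of $\L_{\alpha\pm}$ are maximal in $\L_\alpha$. Let $X$ be maximal in $\L_{\alpha0}$, and let $Y\ge X$ be maximal in $\L_\alpha$, so that $Y_e\ne0$. By (O1) there is $X'\ge X$ whose zero set is the closure of $Y^0\cup\{e\}$. Then $\rho(X')=\rho(Y)+1$ and $X'\in\L_{\alpha0}$, hence $X'=X$.
\end{proof}

\section{Arrangements of oriented pseudohyperplanes}
\label{sec:arr}

Except in Theorem~\ref{thm:wild}, balls, spheres, manifolds, maps and embeddings are piecewise linear. Polyhedra are compact, and $\searrow$ denotes a collapse. A \term{face} of an $n$--ball is an $(n-1)$--ball in its boundary. We use the following facts, for which see \cite{RS,hudson}.
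\begin{itemize}
\item[(P1)] The closure of the complement of an $n$--ball in an $n$--sphere is a ball, and a homeomorphism between the boundaries of two balls extends by coning. Hence a homeomorphism between faces of two balls extends to the balls, and two $n$--balls that meet in a common face form a ball.
\item[(P2)] Two orientation preserving embeddings of an $n$--ball in the interior of a connected oriented $n$--manifold differ by an ambient isotopy fixing the boundary.
\item[(P3)] A collapsible manifold is a ball. A neighbourhood of a polyhedron $\Sigma$ in a manifold $M$ is regular if and only if it is a compact manifold that collapses to $\Sigma$. Two regular neighbourhoods that meet $\partial M$ in the same regular neighbourhood of $\Sigma\cap\partial M$ are related by a homeomorphism of $M$ fixing $\partial M$.
\end{itemize}

A \term{signed partition} of a space $W$ is a partition $H=(H^+,H^0,H^-)$ in which $H^+$ and $H^-$ are open. Its \term{closed sides} are $H^0\cup H^+$ and $H^0\cup H^-$. It is \term{trivial} if one of the three parts is $W$. If $W$ is a $d$--ball, $H$ is an \term{oriented pseudohyperplane} if some homeomorphism $W\to[-1,1]^d$ turns it into the partition by the sign of the first coordinate.

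Let $(H_e)_{e\in E}$ be a family of signed partitions of $W$. The non-empty sets $H_R=W\cap\bigcap_{e\in R}H_e^0$, for $R\subset E$, are its \term{flats}. The sign vector $\sigma(x)$ of a point $x$ is defined by $x\in H_e^{\sigma(x)_e}$.

\begin{definition}
A family $\A=(H_e)_{e\in E}$ of signed partitions of a ball $W$ is an \term{arrangement of oriented pseudohyperplanes} if it satisfies the following axioms.
\begin{itemize}
\item[(A1)] Every non-empty intersection of closed sides is a ball. In particular, every flat is a ball.
\item[(A2)] On every flat, including $W$, each $H_e$ induces a trivial partition or an oriented pseudohyperplane.
\end{itemize}
We put $\L(\A)=\sigma(W)$. Two arrangements are \term{equivalent} if there is a homeomorphism between their balls that preserves sign vectors.
\end{definition}

Affine hyperplanes in a convex polytope form an arrangement, provided that every flat meets the interior of the polytope. The cone over a piecewise linear pseudosphere arrangement is another example.

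We shall build arrangements from their closed cells, and we need a notion that also covers the intermediate stages.

\begin{definition}
Let $I$ be a lower set in a COM $\L$. A \term{system} over $I$ is a polyhedron $P$ with a labelling $\lambda\colon P\to I$ so that all sets
$$P_U=\{x\in P\;|\;\lambda(x)\le U\}$$
are subpolyhedra. Put $N_U=\bigcup_{V<U}P_V$. Given a dimension $d$, we say that $P$ is \term{finished} at $U$ if $P_U$ is a ball of dimension $d-\rho(U)$ and $N_U\subset\partial P_U$. If $P$ is finished at all $U\in I$, it is a $d$--dimensional \term{ball system}. An isomorphism of systems is a homeomorphism that preserves labels.
\end{definition}

All points near a point with label $V$ have labels $\ge V$. We regard $K$ as a system, labelling each point by the greatest vertex of the smallest simplex that contains it. Then $K_U=D_U$.

\begin{theorem}\label{thm:cells}
A $d$--dimensional ball system $B$ over a COM $\L$ is a $d$--ball. The sets $H_e^c=\{x\;|\;\lambda(x)_e=c\}$ form an arrangement $\A$ in $B$, and $\L(\A)=\L$.
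\end{theorem}

\begin{proof}
For $\alpha\in\sgn^A$ with $\L_\alpha\ne\emptyset$, let $B_\alpha=\{x\;|\;\lambda(x)|_A\le\alpha\}$. We claim that $B_\alpha$ is a ball of dimension $d-\rho_\alpha$, and that its points with $\lambda(x)|_A\ne\alpha$ lie in $\partial B_\alpha$. For $A=E$ this is the hypothesis. We use downward induction on $A$ and pick $e\notin A$.

Every label that occurs in $B_\alpha$ lies below an element of $\L_\alpha$, namely its composition with any such element. So if $X_e=c$ throughout $\L_\alpha$, then $B_\alpha=B_{\alpha c}$ and the claim follows. Otherwise $B_\alpha=B_{\alpha+}\cup B_{\alpha-}$ and $B_{\alpha+}\cap B_{\alpha-}=B_{\alpha0}$. By Lemma~\ref{lem:fiber} and induction, $B_{\alpha0}$ is a common face of the balls $B_{\alpha\pm}$. By (P1), $B_\alpha$ is a ball and $H_e$ induces an oriented pseudohyperplane on it. A point with $\lambda(x)|_A\ne\alpha$ lies in $\partial B_{\alpha\pm}\setminus B_{\alpha0}$ or in $\partial B_{\alpha0}$, hence in $\partial B_\alpha$. This proves the claim.

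The case $A=\emptyset$ shows that $B$ is a $d$--ball, and the induction step for $\alpha=0$ gives (A2). A non-empty intersection of closed sides has the form $\{x\;|\;\lambda(x)|_A\le\beta\}$. It equals $B_\alpha$, where $\alpha$ is the composition of all $X|_A\le\beta$ with $X\in\L$. This gives (A1). Finally, every $U\in\L$ occurs as a label, since $N_U\ne B_U$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $P$ be finished at all $V<X$. Then $N_X$ is empty or a manifold of dimension $d-\rho(X)-1$. A point with label $V<X$ is interior to $N_X$ if it is interior to $P_V$.
\end{lemma}

\begin{proof}
Let $x$ have label $V<X$. Triangulate $P$ so that $x$ is a vertex and all $P_U$ are subcomplexes, and let $\Lambda_U$ be the link of $x$ in $P_U$. We construct compatible homeomorphisms $\Lambda_U\cong\Lambda_V*(V,U]$ for $V<U<X$, by induction on $U$.

Since $x\in N_U\subset\partial P_U$, the link $\Lambda_U$ is a ball, and its boundary contains the link of $x$ in $N_U$. By induction the latter is $\Lambda_V*(V,U)$. By (O2) it is a sphere or a ball of dimension $\dim\Lambda_U-1$, so it is all of $\partial\Lambda_U$ or a face. In both cases (P1) extends the homeomorphism to $\Lambda_U\cong\Lambda_V*(V,U)*U$.

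Hence the link of $x$ in $N_X$ is $\Lambda_V*(V,X)$. This is a sphere or a ball, according as $\Lambda_V$ is.
\end{proof}

\begin{lemma}\label{lem:spine}
Let $B$ be a ball system over $\L$. There is a label preserving embedding $K\subset B$ so that $B_U\searrow D_U$ for all $U$. Moreover, $N_U$ collapses to $K\cap N_U$, which lies in the interior of $N_U$.
\end{lemma}

\begin{proof}
If a ball is written as a cone with apex $v$ over its boundary, and if $N\searrow\Sigma$ in that boundary, then the ball collapses as follows:
\begin{equation}\label{eq:cone}
\text{ball}\;\searrow\; v*N\;\searrow\; N\cup(v*\Sigma)\;\searrow\; v*\Sigma .
\end{equation}
Suppose that $D_V\subset B_V$ is constructed for all $V<U$, with $B_V\searrow N_V\cup D_V$. These collapses, in decreasing order of $V$, give $N_U\searrow\Sigma=\bigcup_{V<U}D_V$. Write $B_U$ as a cone over its boundary, let $D_U$ be the subcone over $\Sigma$, and apply~\eqref{eq:cone}. The points of $K$ with label $V$ are interior to $B_V$, so the last assertion follows from Lemma~\ref{lem:local}.
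\end{proof}

\section{Complexes of oriented matroids associated to arrangements}
\label{sec:wild}

In this section we pass from arrangements to COMs. This direction needs no tameness. Applied to open cones, the next theorem includes the result of~\cite{BKMS} on wild spheres. \term{Acyclic} means having the $\mathbb Z/2$--homology of a point. We say that $e$ \term{cuts} a flat $F$ if $F\cap H_e^0$ is neither empty nor $F$.

\begin{theorem}\label{thm:wild}
Let $(H_e)_{e\in E}$ be signed partitions of a non-empty space $W$. Assume that every flat is an acyclic topological manifold without boundary. Assume also that, whenever $e$ cuts a flat $F$, the flat $F\cap H_e^0$ has dimension $\dim F-1$ and $F$ meets both $H_e^+$ and $H_e^-$. Then $\sigma(W)$ is a COM.
\end{theorem}

\begin{proof}
For $\alpha\in\sgn^A$ let $C_\alpha=\{x\;|\;\sigma(x)|_A=\alpha\}$. This is an open subset of $H_{\alpha^0}$.

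1. We use cohomology with compact supports and coefficients $\mathbb Z/2$. By Poincar\'e duality, an $n$--manifold is acyclic if and only if this cohomology is $\mathbb Z/2$, concentrated in degree $n$. Let $C$ be an acyclic $n$--manifold and $C^0$ a closed subset that is an acyclic $(n-1)$--manifold. The long exact sequence of $(C,C^0)$ reduces to
$$0\to H_c^{n-1}(C^0)\to H^n_c(C\setminus C^0)\to H^n_c(C)\to0 .$$
So $C\setminus C^0$ has exactly two components, both acyclic. The generator of $H_c^{n-1}(C^0)$ is mapped to $(1,1)$. If $O\subset C$ is open and meets $C^0$, this generator comes from $O\cap C^0$, so by naturality $O$ meets both components. In particular:
\begin{itemize}
\item[$(*)$] If $e$ cuts $F$, then $F\cap H_e^\pm$ are the two components of $F\setminus H_e^0$, and $F\cap H^0_e$ lies in the closure of each.
\end{itemize}

2. Every non-empty $C_\alpha$ is acyclic. We use induction on the size of the support of $\alpha$; for $\alpha=0$ we have a flat. Let $\alpha_e\ne0$ and $\beta=\alpha|_{A\setminus\{e\}}$. If the connected set $C_\beta$ misses $H^0_e$, then $C_\alpha=C_\beta$. Otherwise $e$ cuts $H_{\alpha^0}$. Then $C_{\beta+}$ and $C_{\beta-}$ are non-empty by $(*)$, so they are the two acyclic components of $C_\beta\setminus C_{\beta0}$.

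3. Let $x\in W$ and $A=\sigma(x)^0$. We claim that if $\alpha\in\sgn^A$ and $C_\alpha\ne\emptyset$, then $x$ lies in the closures of $C_\alpha$ and of $C_{-\alpha}$. Again we use induction on the support, the case $\alpha=0$ being clear.

Let $\alpha\neq0$ and $F=H_{\alpha^0}$. Since $x\in F\setminus C_\alpha$, dropping the non-zero entries of $\alpha$ one at a time enlarges $C_\alpha$ at some step. So $C_\alpha=C_\beta\cap H_e^{\alpha_e}\ne C_\beta$ for some $e$ with $\alpha_e\neq0$ and some restriction $\beta$ of $\alpha$ with $\beta^0=\alpha^0$. As $C_\beta$ is connected, it meets the flat $G=F\cap H_e^0$. Choose $y\in C_\beta\cap G$ on no flat smaller than $G$, and put $\gamma=\sigma(y)|_A$. Then $H_{\gamma^0}=G$. By $(*)$, $y$ lies in the closure of $C_\alpha$, so $\gamma<\alpha$.

Every $f\in\gamma^0\setminus\alpha^0$ cuts $F$ in a flat that contains $G$ and has the same dimension, hence in $G$. So the two components of $F\setminus G$ have the sign vectors $\pm\alpha|_{\gamma^0}$ on $\gamma^0$. By $(*)$, $C_\gamma$ lies in the closure of $C_\alpha$, and $C_{-\gamma}$ lies in the closure of $C_{-\alpha}$. The claim follows from the induction hypothesis for $\gamma$.

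4. Let $X=\sigma(x)$ and $Y\in\sigma(W)$, and put $\alpha=Y|_{X^0}$. By Step~3, $C_{\pm\alpha}$ has points arbitrarily near $x$, and these have the sign vector $X\circ(\pm Y)$. This proves (FS). Now let $\beta$ be the restriction of $X\circ Y$ to the elements that do not separate $X$ and $Y$. The connected set $C_\beta$ contains points with sign vectors $X\circ Y$ and $Y\circ X$. So it meets $H_e^0$ for every separating $e$, which proves (SE).
\end{proof}

\begin{corollary}\label{cor:arr}
Let $\A$ be an arrangement of oriented pseudohyperplanes in a $d$--ball $W$. Then $\L(\A)$ is a COM, and $W$, labelled by $\sigma$, is a $d$--dimensional ball system over it.
\end{corollary}

\begin{proof}
By (A2) and induction, every flat $F$ satisfies $F\cap\partial W=\partial F$. So Theorem~\ref{thm:wild} applies to $\inn W$. Every non-empty $C_\alpha$ is open in a flat and therefore meets $\inn W$. Thus $\L(\A)$ is a COM.

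Let $U\in\L(\A)$ and $F=H_{U^0}$. By (A1), $W_U$ is a ball, and it has the dimension of $F$. The flats containing $F$ correspond to the zero sets of the covectors $\ge U$. Along a maximal chain of them the dimension changes in steps of one, by (A2). So $\dim F=d-\rho(U)$ by (O1). A point of $N_U$ lies in some $H_e^0$ with $U_e\ne0$. It is then a limit of points of $F\setminus W_U$, so it lies in $\partial W_U$.
\end{proof}

By Theorem~\ref{thm:cells} and Corollary~\ref{cor:arr}, equivalence classes of arrangements representing $\L$ are the same as isomorphism classes of ball systems over $\L$.

\section{The topological representation theorem --- statement and base cases}
\label{sec:statement}

\begin{theorem}[Topological Representation Theorem for COMs]\label{thm:main}
Let $\L$ be a COM of rank $r$.
\begin{itemize}
\item[(a)] For every $d\ge0$, the following are equivalent.
\begin{itemize}
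\item[(i)] $\L=\L(\A)$ for an arrangement $\A$ of oriented pseudohyperplanes in a $d$--ball.
\item[(ii)] $K(\L)$ embeds in $\R^d$.
\item[(iii)] $K(\L)$ embeds in some $d$--manifold.
\end{itemize}
\item[(b)] These conditions hold if $d\ge2r$.
\item[(c)] If $d\ge 2r+1$, then $\A$ is unique up to equivalence.
\item[(d)] If $\L$ is an oriented matroid, then $\A$ exists and is unique for all $d\ge r$.
\end{itemize}
\end{theorem}

Lemma~\ref{lem:spine} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. The implication (iii)$\Rightarrow$(i) is proved in Section~\ref{sec:ex}. It yields the existence in (d), since there $K=Z_0$ is an $r$--ball. For $d=r$ we obtain the cone over the pseudosphere arrangement of $\L$. Part (b) follows from (a) and the next well-known lemma.

\begin{lemma}\label{lem:imm}
A polyhedron $\Sigma$ with a locally injective map $f\colon\Sigma\to\R^n$ embeds in an $n$--manifold.
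\end{lemma}

\begin{proof}
Fix a metric on $\Sigma$. Choose $\varepsilon>0$ so that $f$ is injective on sets of diameter at most $2\varepsilon$. By compactness there is $\delta>0$ so that $\operatorname{dist}(y,y')\le2\varepsilon$ and $|f(y)-f(y')|<2\delta$ imply $\operatorname{dist}(y,y')<\varepsilon/2$. In $\{(y,p)\in\Sigma\times\R^n\;|\;|p-f(y)|<\delta\}$, identify $(y,p)$ with $(y',p)$ if $\operatorname{dist}(y,y')\le\varepsilon$. This is an equivalence relation with Hausdorff quotient, and the projection of the quotient to $\R^n$ is a local homeomorphism. So the quotient is a piecewise linear $n$--manifold, and $y\mapsto(y,f(y))$ embeds $\Sigma$ in it.
\end{proof}

Two simplices of $K$ with a common vertex have at most $2r+1$ vertices in all. So for $d\ge2r$, a simplexwise linear map $K\to\R^d$ with generic vertex images is locally injective, and (iii) holds.

\begin{lemma}\label{lem:base}
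Two $d$--dimensional ball systems $B$ and $C$ over $\L$ are isomorphic if $\L$ is an oriented matroid, or if $r\le1$ and $d\ge2r+1$.
\end{lemma}

\begin{proof}
Let $0\in\L$. For $U\ne0$, the manifold $N_U$ collapses to a cone with apex $0$, by Lemma~\ref{lem:spine}. So it is a face of $B_U$, and the same holds in $C$. By (P1), any homeomorphism $B_0\to C_0$ extends cell by cell to an isomorphism.

If $r=0$, then $\L$ has one element and there is nothing to prove. Let $r=1$ and $d\ge3$, and orient the balls $B$ and $C$. The cells $B_V$ with $\rho(V)=1$ are disjoint, and each is a face of exactly two $d$--cells, which induce opposite orientations on it. So we can choose homeomorphisms $B_V\to C_V$ that respect the orientations induced from both sides. For a tope $T$, the spheres $\partial B_T$ and $\partial C_T$ have dimension at least $2$. By repeated use of (P2), the chosen maps extend to a homeomorphism $\partial B_T\to\partial C_T$, and then over $B_T$.
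\end{proof}

\section{The topological representation theorem --- existence}
\label{sec:ex}

Let $P$ be a system over $\L$. Its \term{thickening} is the polyhedron
$$T(P)=\bigcup_{V\in\L}Z_V\times P_V=\{(z,x)\in K\times P\;|\;z\in Z_{\lambda(x)}\}.$$
If we give $(z,x)$ the label of $z$, then $T(P)$ becomes a system $P'$, the \term{derived system} of $P$. Explicitly,
$$P'_U=\bigcup_{V\le U}[V,U]\times P_V,\qquad N'_U=\bigcup_{V<U}[V,U)\times P_V .$$
These formulas also define $P'$ for a system over a lower set. We write $\tilde K=T(K)=\bigcup_U Z_U\times D_U$.

\begin{lemma}\label{lem:derived}
\begin{itemize}
\item[(a)] $P'_U\searrow\{U\}\times P_U$, and $N'_U$ has a collar in $P'_U$.
\item[(b)] If $P$ is finished at all $V\le U$, then $P'$ is finished at $U$.
\item[(c)] Let $s$ be a $\rho(X)$--ball in the interior of a cell $Z_X$. There is a homeomorphism $\theta\colon\tilde K\to K$ so that $\theta(Z_X\times\{X\})=s$ and $\theta\times\mathrm{id}$ maps $T(P')$ onto $T(P)$.
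\end{itemize}
\end{lemma}

\begin{proof}
List the pieces $\Pi_V=[V,U]\times P_V$ in a decreasing order of $V$, starting with $\Pi_U$. For $V<U$, the piece $\Pi_V$ meets the union of its predecessors in $G_V=(V,U]\times P_V$.

(a) Since $(V,U]$ is a cone, $[V,U]\searrow(V,U]$. Hence $\Pi_V\searrow G_V$, and the pieces can be collapsed in reverse order. The cone $D_U$ has a collar on its base which, for every simplex $\tau$ of the base, restricts to a collar of $\tau$ in $U*\tau$. Its product with the identity of $P$ restricts to a collar of $N'_U$ in $P'_U$.

(b) Each $\Pi_V$ is a ball of dimension $d-\rho(U)$, and $G_V$ is a face of it. Assume that the union of the predecessors of $\Pi_V$ is a ball. Consider a point $(z,x)\in G_V$ where $x$ has label $V$ and $z$ is interior to a maximal simplex of $(V,U]$. The least vertex $V'$ of that simplex covers $V$, so $\Pi_{V'}$ is the only predecessor containing $(z,x)$. As $x\in\partial P_{V'}$, the point lies on the boundary of the union. Such points are dense in $G_V$, so $G_V$ is a face of the union. By (P1) and induction, $P'_U$ is a ball.

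Similarly, let $x$ have label $V<U$, and let $z$ be interior to a maximal simplex of $[V,U)$. Then $(z,x)$ lies in $\partial\Pi_V$ and in no other piece. Such points are dense in $N'_U$, so $N'_U\subset\partial P'_U$.

(c) The map $\mu(z,z')=(z+z')/2$ is a homeomorphism $\tilde K\to K$. Its inverse splits the barycentric coordinates of a point into an upper and a lower half of equal mass. We have $\mu(z,z')\in Z_V$ if and only if $z'\in Z_V$. Since
$$T(P')=\{(z,z',x)\in\tilde K\times P\;|\;z'\in Z_{\lambda(x)}\},$$
the map $\mu\times\mathrm{id}$ takes $T(P')$ onto $T(P)$. The ball $\mu(Z_X\times\{X\})$ lies in the interior of $Z_X$. By (P2), a homeomorphism of $Z_X$ fixing the boundary moves it onto $s$. Extend this by coning to a homeomorphism of $K$ that preserves all cells, and compose with $\mu$.
\end{proof}

We also need the local triviality of simplicial maps, cf.~\cite{cohen}.
\begin{itemize}
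\item[(P4)] Let $\varphi$ be a simplicial map from a $d$--manifold $M$ to a complex in $\R^k$. Let $s$ be a $k$--simplex contained in the interior of a $k$--simplex of that complex, let $t$ be its barycentre, and put $Q=\varphi^{-1}(t)$. Then $Q$ is a $(d-k)$--manifold with $\partial Q=Q\cap\partial M$. There is a homeomorphism $\psi\colon s\times Q\to\varphi^{-1}(s)$ over $s$ that is the identity over $t$ and maps $s\times(\Sigma\cap Q)$ onto $\Sigma\cap\varphi^{-1}(s)$ for every subcomplex $\Sigma$ of $M$.
\end{itemize}
Indeed, for each simplex $\tau$ of $M$, the convex cells $\tau\cap\varphi^{-1}(s)$ and $s\times(\tau\cap Q)$ are combinatorially equivalent. One obtains $\psi$ from derived subdivisions whose vertices lie over the barycentres of the faces of $s$.

The following proposition is the main step. We state it in a relative form, which is needed for uniqueness.

\begin{proposition}\label{prop:ext}
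Let $P$ be a system over a COM $\L$, and let $I$ be a lower set of $\L$. Assume that, for some dimension $d$,
\begin{enumerate}
\item $P$ is finished at all $U\in I$,
\item $P_U$ is collapsible for all $U\in\L$, and
\item $T(P)$ embeds in a $d$--manifold.
\end{enumerate}
Then there is a $d$--dimensional ball system over $\L$ whose restriction to $I$ is an iterated derived system of the restriction of $P$ to $I$.
\end{proposition}

\begin{proof}
Let $X$ be minimal in $\L\setminus I$. It suffices to construct a system that satisfies (1)--(3) for $I\cup\{X\}$ and agrees over $I$ with an iterated derived system of $P$.

By Lemma~\ref{lem:derived} we may replace $P$ with $P'$. So we can assume that $N=N_X$ has a collar $N\times[0,3]$ in $P_X$. For $0\le u<3$, the polyhedron $P^u=P_X\setminus(N\times[0,u))$ is homeomorphic to $P_X$, hence collapsible. Put $n=d-\rho(X)$. By Lemma~\ref{lem:local}, $N$ is empty or an $(n-1)$--manifold. The set
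$$\Omega=\inn Z_X\times(P_X\setminus N)$$
is open in $T(P)$. Indeed, a point $(z,x)\in T(P)$ near $\Omega$ satisfies $\lambda(x)\ge X$ and $Z_{\lambda(x)}\supset Z_X$.

\smallskip
1. \emph{A generic slice.} Let $M$ be a compact $d$--manifold that contains $T(P)$ in its interior. Identify $Z_X$ with a simplex in $\R^{\rho(X)}$, and extend the projection $Z_X\times P_X\to Z_X$ to a map $\varphi\colon M\to\R^{\rho(X)}$. Triangulate so that $\varphi$ is simplicial and the products of $Z_X$ with $P_X$, $P^1$ and $N\times\{1\}$ are subcomplexes. Take $s\subset\inn Z_X$, $t$, $Q$ and $\psi$ as in (P4).

We identify $P_X$ with $\{t\}\times P_X$, which lies in the interior of the $n$--manifold $Q$. For $z\in s$ and $x\in P^1$ we have
$$\psi(z,x)=(z,h_z(x)),$$
where $h_z$ is a homeomorphism of $P^1$ preserving $N\times\{1\}$, and $h_t$ is the identity.

\smallskip
2. \emph{The new ball.} Choose a map $\delta\colon Q\to[0,\infty)$ with $\delta^{-1}(0)=P^2$ and $\delta(y,u)=2-u$ on $N\times[0,2]$. For small $\varepsilon>0$, the set $\Gamma=\delta^{-1}[0,\varepsilon]$ is a regular neighbourhood of $P^2$ in $\inn Q$, hence an $n$--ball. It satisfies $\Gamma\cap P_X=P^{2-\varepsilon}$ and $N\times\{2-\varepsilon\}\subset\partial\Gamma$. Thus
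$$P_X^+=\Gamma\cup P_X$$
arises from $\Gamma$ by attaching an external collar along an $(n-1)$--submanifold of $\partial\Gamma$. By (P3), $P_X^+$ is an $n$--ball, and $N\subset\partial P_X^+$.

Moreover $P^+_X\searrow P_X$. To see this, triangulate $Q$ so that $\delta$ is linear on simplices and $P_X$ is a subcomplex, and take $\varepsilon$ below all positive values of $\delta$ at vertices. For the simplices $\tau\not\subset P_X$, in order of decreasing dimension, collapse the cell $\tau\cap\Gamma$ from its free face $\tau\cap\delta^{-1}(\varepsilon)$.

The compact set $\psi(s\times P^2)$ lies in $\Omega$. So for small $\varepsilon$ we also have
\begin{equation}\label{eq:meet}
\psi(s\times\Gamma)\cap T(P)=\psi\big(s\times(\Gamma\cap P_X)\big).
\end{equation}

\smallskip
3. \emph{Matching the product structures.} Since $s$ is convex, there is a map $\gamma\colon Z_X\times[0,1]\to s$ with $\gamma(z,1)=z$ for $z\in s$, and with constant value $t$ on $(\partial Z_X\times[0,1])\cup(Z_X\times\{0\})$. Define a homeomorphism $g$ of $Z_X\times P_X$ by
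\begin{align*}
g(z,x)&=(z,h_{\gamma(z,1)}(x))&&\text{for }x\in P^1,\\
g(z,(y,u))&=(z,(y',u)),\quad (y',1)=h_{\gamma(z,u)}(y,1),&&\text{for }(y,u)\in N\times[0,1].
\end{align*}
It is the identity outside $\Omega$, so it extends by the identity to a homeomorphism of $T(P)$. It agrees with $\psi$ on $s\times P^1$. By~\eqref{eq:meet}, the maps $g$ and $\psi|_{s\times\Gamma}$ combine to an embedding
\begin{equation}\label{eq:emb}
T(P)\cup(s\times P_X^+)\to M .
\end{equation}

\smallskip
4. \emph{The new system.} Attach $P_X^+$ to $P$ along $P_X$, and give the new points the label $X$. The resulting system $P^+$ is finished on $I\cup\{X\}$. Inside its derived system, consider
$$F=P'\cup(\{X\}\times P_X^+).$$
We have $F_U=P'_U\cup(\{X\}\times P_X^+)$ for $U\ge X$, and $F_U=P'_U$ otherwise.

For $U\in I\cup\{X\}$ we get $F_U=(P^+)'_U$, so (1) follows from Lemma~\ref{lem:derived}(b). Condition (2) holds because $F_U\searrow P'_U\searrow\{U\}\times P_U$. Finally,
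$$T(F)=T(P')\cup(Z_X\times\{X\}\times P_X^+).$$
By Lemma~\ref{lem:derived}(c), $\theta\times\mathrm{id}$ maps this homeomorphically onto the domain of~\eqref{eq:emb}. So (3) holds as well.
\end{proof}

Now assume (iii), and apply Proposition~\ref{prop:ext} with $P=K$ and $I=\emptyset$. The cones $D_U$ are collapsible, and $T(K)=\tilde K$ is homeomorphic to $K$. We obtain a $d$--dimensional ball system over $\L$, and Theorem~\ref{thm:cells} gives (i). This proves parts (a), (b) and (d) of Theorem~\ref{thm:main}.

\section{The topological representation theorem --- uniqueness}
\label{sec:uni}

Let $J=\{p,a,m,b,q\}$ be the COM of two points on a line, with its covectors listed from left to right. Thus $a$ and $b$ are the two points, $m$ is the segment between them, and $K(J)$ is an arc.

\begin{definition}
Let $B$ and $C$ be $d$--dimensional ball systems over $\L$. A \term{concordance} between them is a $(d+1)$--dimensional ball system over the lower set $\L\times\{a,m,b\}$ of $\L\times J$ that restricts to $B$ over $\L\times\{a\}$ and to $C$ over $\L\times\{b\}$.
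\end{definition}

We use the following theorem of Lickorish~\cite{lick}.
\begin{itemize}
\item[(P5)] Let a cone of dimension at most $n-3$ be embedded in an $n$--ball in two ways. Suppose that the embeddings agree on the base, and that both meet the boundary exactly in the base. Then they differ by a homeomorphism of the ball that fixes the boundary.
\end{itemize}

\begin{lemma}\label{lem:conc}
If $d\ge r+3$, then concordant ball systems are isomorphic.
\end{lemma}

\begin{proof}
Let $G$ be a concordance between $B$ and $C$, and write $G_U$ for $G_{(U,m)}$. By induction on $U$ we construct compatible homeomorphisms $\Phi\colon B_U\times[0,1]\to G_U$ with $\Phi(x,0)=x$ and $\Phi(B_U\times\{1\})=C_U$. Then $\Phi(\cdot,1)$ is an isomorphism.

Let $n=d-\rho(U)$, and let $N_U$ refer to $B$. The map $\Phi$ is already given on the $n$--ball $(B_U\times\{0\})\cup(N_U\times[0,1])$, and it embeds this ball in the $n$--sphere $\partial G_U$. Let $W$ be the closure of the complement of the image. By (P1), $W$ is a ball and $\Phi$ extends to a homeomorphism $\partial(B_U\times[0,1])\to\partial G_U$.

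Both $\Phi(B_U\times\{1\})$ and $C_U$ are $n$--balls in $W$, and both meet $\partial W$ exactly in $N=\Phi(N_U\times\{1\})=\bigcup_{V<U}C_V$. We claim that a homeomorphism of $W$ fixing $\partial W$ carries the first ball to the second.

If $N=\emptyset$, this follows from (P2). Otherwise, by Lemma~\ref{lem:spine}, $N$ is a regular neighbourhood in $\partial W$ of a polyhedron $\Sigma$ of dimension at most $r-\rho(U)-1$. By~\eqref{eq:cone} and (P3), each of the two balls is a regular neighbourhood in $W$ of a cone over $\Sigma$ that meets $\partial W$ only in $\Sigma$. These cones have dimension at most $r-\rho(U)\le n-3$. By (P5) we can make the cones coincide, and then by (P3) the balls. This proves the claim.

We correct $\Phi$ by this homeomorphism and extend it over $B_U\times[0,1]$ by coning.
\end{proof}

\begin{lemma}\label{lem:concder}
Every ball system $B$ is concordant to its derived system $B'$.
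\end{lemma}

\begin{proof}
Let $\omega$ be a new vertex, and put $G_U=\bigcup_{V\le U}(\omega*[V,U])\times B_V$. This contains the disjoint sets $\{\omega\}\times B_U$ and $B'_U$. Take these three polyhedra as the cells for $(U,m)$, $(U,a)$ and $(U,b)$.

The proof of Lemma~\ref{lem:derived}(b), with all intervals replaced by their cones with apex $\omega$, shows that $G_U$ is a ball of dimension $d+1-\rho(U)$ and that $G_V\subset\partial G_U$ for $V<U$. As in that proof, the points of $\{\omega\}\times B_U$ and of $B'_U$ that lie in only one piece are dense in these sets, and they lie on the boundary of that piece. So both sets are contained in $\partial G_U$.
\end{proof}

\begin{lemma}\label{lem:concex}
Let $B$ and $C$ be $d$--dimensional ball systems over $\L$, with $d\ge2r+1$. Then an iterated derived system of $B$ is concordant to one of $C$.
\end{lemma}

\begin{proof}
Embed $K$ in $B$ and in $C$ as in Lemma~\ref{lem:spine}, and form
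$$P=(B\times\{a\})\cup(K\times K(J))\cup(C\times\{b\}).$$
With the product labels, this is a system over $\L\times J$. In dimension $d+1$ it is finished on $I=\L\times\{a,b\}$. Each $P_{(U,j)}$ collapses to $D_U\times D_j$ and is therefore collapsible. By Proposition~\ref{prop:ext}, it remains to embed $T(P)$ in a $(d+1)$--manifold.

The thickening of $K(J)$ is an arc, in which $Z_a\times\{a\}$ and $Z_b\times\{b\}$ are disjoint interior subarcs. Hence
$$T(P)\cong(\tilde K\times[0,5])\cup(T(B)\times[1,2])\cup(T(C)\times[3,4]).$$
By Lemma~\ref{lem:derived}(b) and Theorem~\ref{thm:cells}, $T(B)$ and $T(C)$ are $d$--balls. Embed them in $\R^d$. Taking products, we get an embedding in $\R^d\times\R$ of the parts of $T(P)$ over $[0,2]$ and $[3,5]$.

Triangulate $\tilde K\times[2,3]$ so that the two ends are full subcomplexes, the embedding is linear on their simplices, and no closed vertex star meets both ends. Send the remaining vertices to generic points of $\R^d\times(2,3)$ and extend linearly. Two simplices with a common vertex have at most $2r+3\le d+2$ vertices in all. Their vertices in an end span two faces, on whose union the map is injective. The images of their other vertices are affinely independent modulo the span of the images of these faces. So the map is injective on the union of the two simplices.

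Thus we have a locally injective map $T(P)\to\R^{d+1}$, and Lemma~\ref{lem:imm} applies.
\end{proof}

We can now prove Theorem~\ref{thm:main}(c). The case $r\le1$ is Lemma~\ref{lem:base}. If $r\ge2$, then $d\ge2r+1\ge r+3$. By Lemmas~\ref{lem:concder} and~\ref{lem:concex}, any two $d$--dimensional ball systems over $\L$ are joined by a chain of concordances. By Lemma~\ref{lem:conc} they are isomorphic. The proof of Theorem~\ref{thm:main} is complete.

\section{Sharpness}
\label{sec:sharp}

The first two examples show that the bounds in Theorem~\ref{thm:main}(b) and~(c) are best possible for every $r\ge1$.

\begin{example}
Three disjoint chords of a convex polygon that bound a common region define a COM whose cell complex is a tripod. Let $\L$ be the product of $r$ copies of it, a COM of rank $r$. The link of the central vertex of $K(\L)$ is the join of $r$ three-point sets. By van Kampen's theorem~\cite{vK}, this join does not embed in the sphere of dimension $2r-2$. So $K(\L)$ does not embed in $\R^{2r-1}$, and $\L$ has no representation in dimension less than $2r$.
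\end{example}

\begin{example}
Consider the hyperplanes $u_i=\pm1$ and $v_i=\pm1$ in the polytope
$$B=\{(u,v)\in\R^r\times\R^r\;|\;\|u\|_\infty+\|v\|_\infty\le3/2\}.$$
They form an arrangement whose COM has rank $r$. Let $T$ be the sign vector of the origin. Then $N_T$ is the disjoint union of a part $N^1$ where $\|u\|_\infty=1$ and a part $N^2$ where $\|v\|_\infty=1$. These parts contain the spheres $\{\|u\|_\infty=1,\,v=0\}$ and $\{u=0,\,\|v\|_\infty=1\}$, which have odd linking number in $\partial B_T$.

Now glue two copies of $B_T$ along a face disjoint from $N_T$. Replace $B_T$ with the resulting ball, using $N^1$ in the first copy and $N^2$ in the second. Since $T$ is a tope, this gives another ball system over the same COM. In it, $N^1$ and $N^2$ lie in the interiors of complementary balls of the boundary sphere, so all linking numbers between them vanish. Hence there are two non-equivalent representations in dimension $2r$.
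\end{example}

The last example shows that the criterion in Theorem~\ref{thm:main}(a) cannot be replaced with a decidable one.

\begin{example}
For a simplicial complex $\Delta$ on $E$, let $\L_\Delta$ consist of all $X$ with $\{e\;|\;X_e\ne-\}\in\Delta$. Axiom (FS) is clear. For (SE), take $Z_f=-$ on all separating elements other than $e$. The complex $K(\L_\Delta)$ is the union of the cubes spanned at the vertex $(-,\dots,-)$ by the simplices of $\Delta$, so it is homeomorphic to the cone over $\Delta$. Thus $\L_\Delta$ is representable in a $6$--ball if and only if $\Delta$ embeds in the $5$--sphere. For $4$--dimensional $\Delta$ this is equivalent to embeddability in $\R^5$, which is algorithmically undecidable~\cite{MTW}. So the least dimension of a representation is not a computable function of the COM.
\end{example}

\section{A complex that is not a fiber}
\label{sec:fiber}

We finally show that a COM need not be part of an oriented matroid.

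\begin{theorem}\label{thm:fiber}
There is a COM of rank $2$ on six elements that is not a fiber of any oriented matroid.
\end{theorem}

\begin{proof}
1. On the half-plane $v<3/2$ in $\R^2$, consider the affine functions
\begin{gather*}
a=-v,\qquad b=1+u,\qquad c=1-u,\qquad x=1+u-v,\qquad y=1-u-v,\\
z_1=2u-v+1,\qquad z_2=2u+v-1 .
\end{gather*}
For $i=1,2$, let $\L_i$ be the COM of sign vectors of $(a,b,c,x,y,z_i)$, on the ground set $E=\{a,b,c,x,y,z\}$. In both, the lines of each of the triples
$$\{a,b,x\},\qquad\{a,c,y\},\qquad\{x,y,z\}$$
meet in a point.

At every height $v$ with $-1<v<3/2$, the lines $z_1=0$ and $z_2=0$ have the same position relative to the other lines: both run between $b$ and $c$, and between $x$ and $y$. So this strip yields the same set $\L_0$ of sign vectors for $i=1$ and $i=2$. At height $-1$, the line $z_1$ crosses $b$ and the line $z_2$ crosses $c$, and there are no further crossings below. Hence
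\begin{align*}
\L_1\setminus\L_0&=\{+\}\times\{0,-\}\times\{+\}\times\{+\}\times\{+\}\times\{0,+\},\\
\L_2\setminus\L_0&=\{+\}\times\{+\}\times\{0,-\}\times\{+\}\times\{+\}\times\{0,-\}.
\end{align*}
Put $\L=\L_1\cup\L_2$.

2. We check that $\L$ is a COM. Both axioms hold for pairs that lie in the same $\L_i$. For (FS), let $X\in\L_1$ and $Y\in\L_2\setminus\L_0$; the other case is symmetric. The set $X^0$ does not contain both $c$ and $z$. Changing either $Y_c$ or $Y_z$ to $+$ turns $Y$ into an element of $\L_0$. So we can replace $Y$ with an element of $\L_0$ without changing it on $X^0$, and $X\circ(-Y)\in\L_1$. This also shows that $\L|_{X^0}=\L_i|_{X^0}$ for $X\in\L_i$, so the rank will be $2$.

For (SE), it remains to treat $X\in\L_1\setminus\L_0$ and $Y\in\L_2\setminus\L_0$. Both are positive on $a$, $x$ and $y$. There are $15$ such sign vectors in $\L$, given by
$$(X_b,X_c)\in\{(-,+),(0,+),(+,+),(+,0),(+,-)\},\qquad X_z\in\sgn .$$
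They form a product of two COMs, so (SE) holds among them.

3. Suppose that $\L$ is a fiber of an oriented matroid $\mathcal M$, defined by a sign vector $\alpha$ on the elements outside $E$. After contracting $\alpha^0$, we can assume that $\alpha$ has no zeros. Then $\mathcal M_\alpha$ is closed under composition on the right with arbitrary covectors of $\mathcal M$. So the oriented matroid $\mathcal N=\mathcal M|_E$ contains $\L$, and $\mathcal N|_{X^0}=\L|_{X^0}$ for all $X\in\L$.

In particular, each of the three triples above has rank $2$ in $\mathcal N$ and is spanned by any two of its elements. Hence $a$, $x$ and $y$ span $E$, and $\mathcal N$ has rank at most $3$. Since $z$ is not a loop, the contraction $\mathcal N/z$ has rank at most $2$. A tope of such an oriented matroid lies strictly above at most two non-zero covectors. But the covector $(+,+,+,+,+,0)\in\L$ lies above
$$(0,+,+,+,+,0),\qquad(+,0,+,+,+,0),\qquad(+,+,0,+,+,0),$$
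and all three belong to $\L$. This is a contradiction.
\end{proof}

The obstruction comes from points where three lines meet. It says nothing about lopsided sets, the COMs in which all cells are cubes. Theorem~\ref{thm:main} represents these as well, but we do not know whether every lopsided set is a fiber of an oriented matroid. That question goes back to Lawrence~\cite{lawrence} and remains open.

\end{document}
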